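# Gorenstein Surface Singularities of Arithmetic Genus Two

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Let $(X,p)$ be a normal complex surface singularity, $\pi:M\to X$ its minimal resolution, and $A=\bigcup A_i$ the exceptional curve. We write $Z$ for Artin's fundamental cycle and $Z_K$ for the canonical cycle. An invariant is *topological* if the oriented link determines it, or equivalently [Ne], if the graph of the minimal good resolution does. Wagreich's arithmetic genus
$$p_a=1-\min_{D>0}\chi(D)$$
is topological. The geometric genus $p_g=h^1(\mathcal O_M)$ in general is not.

Artin [A] showed that $p_a=0$ forces $p_g=0$. The elliptic singularities, those with $p_a=1$, were studied by Wagreich [W], Laufer [L] and Yau [Y]. For them Némethi [N, Theorem C] proved the following: if $(X,p)$ is Gorenstein and $H^1(A,\mathbf Z)=0$, then $p_g$ is the length of the elliptic sequence. Within the elliptic class, Okuma [O] later treated arbitrary links, and Nagy and Némethi [NN] treated graphs which are not numerically Gorenstein. Without a restriction on the graph, Némethi's two hypotheses do not make $p_g$ topological, as Luengo-Velasco, Melle-Hernández and Némethi showed [LMN].

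Just beyond the elliptic class there are partial results. Tomaru [Tu] studied Gorenstein singularities with $\chi(Z)<0$ under minimality conditions. Konno gave upper bounds for $p_g$ [K1, K3]. For $\chi(Z)=-1$ he described a decomposition of $Z_K$ [K2], and gave a formula for $p_g$ when Koyama's inequality is an equality [K4]. Némethi and Okuma [NO] settled one particular graph with $p_a=2$.

*In this paper we settle all graphs with $p_a=2$ and $H^1(A,\mathbf Z)=0$. We find exactly those to which Némethi's theorem extends, and for every graph we list the values of $p_g$ taken by Gorenstein singularities.*

We need some definitions. Let $m_i(D)$ be the multiplicity of $A_i$ in a cycle $D$. Two cycles are *equal near* a curve $B\subset A$ if they have the same multiplicity along every $A_i$ which meets $B$, the components of $B$ included. A curve $A_i\not\subset B$ which meets $B$ is *adjacent* to $B$.

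Assume that $Z_K$ is integral and that
$$\chi(Z)=\min_{D>0}\chi(D)<0. \tag{H}$$
Condition (H) is automatic if $p_a=2$, since $\chi(Z)\ge0$ implies $p_a\le 1$ [A, L].

Let $Z^\perp$ be the union of the $A_i$ with $ZA_i=0$. Its connected components are rational or elliptic. Each elliptic component $B$ contains a largest connected numerically Gorenstein elliptic curve $B_0$ (see 3.2). Let $B_0\supset B_1\supset\dots\supset B_m$ be the supports of the elliptic sequence of $B_0$, and let $Z_j$ be the fundamental cycle of $B_j$. Put
$$\ell_B=m+1,\qquad \ell=\sum_B\ell_B .$$

We call the graph **regular** if, for every $B$ with $\ell_B\ge2$,
$$Z=\zeta Z_0\ \text{ near } B_1\quad\text{for some }\zeta\in\mathbf Q .$$
This holds, with $\zeta=1$, unless $Z\ge Z_0+Z_1$ (see 2.5). In particular it holds if $Z$ does not contain twice a minimally elliptic cycle.

We set $k=2$ if $m_i(Z_K)\le 2m_i(Z)$ whenever $ZA_i<0$. Our first result puts no bound on $p_a$.

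**Theorem A.** *Let $(X,p)$ be Gorenstein with $H^1(A,\mathbf Z)=0$. Assume (H) and $k=2$. Put $r_B=\ell_B-p_g(M/B_0)$, where $M/B_0$ is the singularity obtained by contracting $B_0$. Then*
$$p_g=p_a+1+\ell-2\sum_B\lceil r_B/2\rceil .$$
*If the graph is regular, then $p_g=p_a+1+\ell$, so $p_g$ is topological.*

Now let $p_a=2$. If the inequality defining $k=2$ fails, then it fails for exactly one curve $A_0$ (see 3.4), and we set $k=3$. For a point $q\in A_0$ we then put
$$c_q=2\delta(A_0,q)+\big((Z_K-2Z-A_0)\cdot A_0\big)_q ,$$
where the last term is a local intersection number. Define $\varepsilon=1$ if $k=3$ and $c_q=4$ for some $q$, and $\varepsilon=0$ otherwise.

We call the graph **deficient** if, for some $B$ with $\ell_B\ge 2$,
$$Z=\zeta Z_0+\nu(A_i-A_j)\ \text{ near } B_1 ,$$
where $A_i\ne A_j$ are adjacent to $B_1$, $\zeta,\nu\in\mathbf Q$ and $\nu\neq0$. A deficient graph is not regular. A graph which is neither regular nor deficient is called **jumping**. These three classes, and the numbers $\ell$ and $\varepsilon$, are topological. Here is the main result.

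**Theorem B.** *Let $(X,p)$ be Gorenstein with $H^1(A,\mathbf Z)=0$ and $p_a=2$.*

*(a) If the graph is regular, then $p_g=\ell+3+\varepsilon$.*

*(b) If the graph is deficient, then $p_g=\ell+1$.*

*(c) If the graph is jumping, then $p_g\in\{\ell+1,\ell+3\}$. Both values are taken by Gorenstein singularities with the link of $(X,p)$.*

*Hence the link determines $p_g$ if and only if the graph is not jumping.*

**Examples.** Every numerically Gorenstein graph is realized by a Gorenstein singularity [P]. Below, a *cuspidal curve* is a rational curve with one ordinary cusp.

(1) Attach $g\ge2$ strings to a smooth rational curve $A_0$. The $i$-th string consists of $\ell_i-1$ smooth rational $(-2)$-curves followed by a cuspidal curve of self-intersection $-1$. If $A_0^2=2-3g$, then $Z$ is reduced, $p_a=g$ and $k=2$, so every Gorenstein structure has $p_g=g+1+\sum\ell_i$. If $g=2$ and $A_0^2=-3$, then $p_a=2$, $k=3$, $\varepsilon=0$ and $p_g=\ell_1+\ell_2+3$.

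(2) The graph of $x^2+y^5+z^{15}=0$ is regular, with $p_a=2$ and $\ell=\varepsilon=1$. Every Gorenstein singularity with this link has $p_g=5$.

(3) Attach a smooth rational $(-2)$-curve and a smooth rational $(-3)$-curve to two smooth points of a cuspidal curve of self-intersection $-1$. This graph is deficient, with $\ell=2$ and $p_g=3$.

Jumping graphs occur even for integral homology spheres.

**Theorem C.** *The link of $x^2+y^7+z^{11}=0$, a double point with $p_a=2$ and $p_g=5$, is also the link of a Gorenstein singularity with $p_g=3$, multiplicity at least $6$, and embedding dimension at least $4$.*

This is the earliest possible failure for $p_g$. Indeed, for Gorenstein singularities with $H^1(A,\mathbf Z)=0$, the genus $p_g$ is topological when $p_a\le1$, and so is each of the properties $p_g=0,1,2$ [N, (2.4), (2.7), 4.11, 4.13]. Theorem C also shows that the topological formulas for the multiplicity and the embedding dimension in [N, Theorem D] have no analogue for the whole class $p_a=2$. For $p_a\ge3$ we claim nothing beyond Theorem A.

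Several tools come from earlier work. The use of torsion freeness of Picard groups along the elliptic sequence is Némethi's idea [N]. Writing the relevant line bundles as powers of a single one, through (2.7) below, follows Tomari [Ti] and Okuma [O]. The curve $B_0$ appears in [NN], and the minimal cycle of 6.1 in [Tu, K1]. Gorenstein structures were constructed by gluing two-forms by Popescu-Pampu [P]. The key step here is the identity $Z_K=kZ+Z_0+\dots+Z_m$ near $B_0$, which lets the torsion argument run although $M/B_0$ need not be Gorenstein.

## 2. Preliminaries.

Let $K$ be the canonical divisor of $M$. It is nef, and numerically equal to $-Z_K$. For any cycle $D$ put $\chi(D)=-D(D+K)/2$, so that
$$\chi(D+D')=\chi(D)+\chi(D')-DD',\qquad \chi(Z_K-D)=\chi(D). \tag{2.1}$$
We write $|D|$ for the support, $D\wedge D'$ and $D\vee D'$ for the coefficientwise minimum and maximum, and $D_+=D\vee0$. A divisor is *orthogonal* to a curve if it has degree zero on each component. We often use the following remark:
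$$D\le D',\quad m_i(D)=m_i(D')\quad\Longrightarrow\quad DA_i\le D'A_i. \tag{2.2}$$

For a connected curve $B\subset A$, let $Z_B$ be its fundamental cycle. Then $h^0(\mathcal O_{Z_B})=1$ [N, (2.3)]. We call $B$ rational, elliptic or numerically Gorenstein if $M/B$ is so.

On a resolution, $H^1(\mathcal O(K)\otimes\mathcal F)=0$ for every nef line bundle $\mathcal F$ [N, (2.2)]. If $(X,p)$ is Gorenstein and $0\le D\le Z_K$, this gives $H^0(\mathcal O(-D))/H^0(\mathcal O(-Z_K))=H^0(\omega_{Z_K-D})$. Comparing with $D=0$ and using duality, we get
$$\dim \mathcal O_{X,p}/H^0(\mathcal O(-D))=p_g-h^1(\mathcal O_{Z_K-D}). \tag{2.3}$$

Suppose that $H^1(A,\mathbf Z)=0$. Then each $A_i$ is rational and unibranch at every point, and two connected subcurves without a common component meet in at most one point. By the exponential sequence, the group $Pic^0(D)$ of line bundles of degree zero on each component of $D>0$ is the vector space $H^1(\mathcal O_D)$. The same holds for a small neighbourhood of a subcurve.

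**2.4. Elliptic sequences.** An elliptic curve $B\subset A$, in the above sense, carries a smallest positive cycle $E$ with $\chi(E)=0$, its minimally elliptic cycle. One has $E\le Z_B$, and $K+E$ is orthogonal to $|E|$ [L].

Let $B_0$ be elliptic and numerically Gorenstein. By [N, 2.10, 2.11, (2.14), (3.2)], there are connected elliptic subcurves $B_0\supsetneq\dots\supsetneq B_m$ whose fundamental cycles $Z_j$ have these properties:

* $Z_0>\dots>Z_m=E$, $\chi(Z_j)=0$, and $Z_j$ is orthogonal to $B_{j+1}$.
* $C'_j=Z_j+\dots+Z_m$ is the canonical cycle of $B_j$. We put $C'_{m+1}=0$.
* A bundle in $Pic^0(Z_j)$ with a non-zero section is trivial.

**2.5. Lemma.** *If $D\geq0$ is orthogonal to a connected curve $B$, then $D=0$ near $B$ or $D\ge Z_B$.*

*Proof.* The part of $D$ supported on $B$ has non-positive degree on each component of $B$. If it is non-zero, it is at least $Z_B$. If it is zero, orthogonality shows that $D$ contains no curve adjacent to $B$. $\Box$

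**2.6. Lemma.** *Let $B$ be connected, $0<W\le Z_B$, and $\chi(W)=\chi(Z_B)$.*

*(a) Let $G\le Z_B$ satisfy $(K+G)A_i\ge0$ whenever $m_i(G)>m_i(W)$. Then $G\le W$.*

*(b) If $W$ and $Z_B$ are orthogonal to a connected elliptic $B'\subset B$, then $W=Z_B$ near $B'$.*

*Proof.* Laufer's algorithm gives cycles $W=W_0<\dots<W_n=Z_B$ with $W_{t+1}=W_t+A_{i_t}$ and $W_tA_{i_t}>0$. At each step $\chi$ changes by $\chi(A_{i_t})-W_tA_{i_t}\le0$. The total change is zero, so $\chi(A_{i_t})=W_tA_{i_t}=1$. Hence $(K+W_{t+1})A_{i_t}=-1$ for all $t$.

If $G\not\le W$, take the first $t$ with $W_{t+1}\ge G$, and put $i=i_t$. Then $m_i(G)=m_i(W_{t+1})>m_i(W)$, and (2.2) gives $(K+G)A_i\le-1$. This proves (a).

If (b) fails, then $Z_B-W\ge Z_{B'}\ge E$ by 2.5, where $E$ is the minimally elliptic cycle of $B'$. Now $G=W+E$ contradicts (a). $\Box$

For an elliptic sequence, part (b) gives
$$Z_j=Z_0\ \text{ near } B_{j+1}\qquad(0\le j<m). \tag{2.7}$$

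## 3. The canonical cycle near the elliptic components.

In this section we assume only that $Z_K$ is integral and that (H) holds.

**3.1. The cycles which minimize $\chi$.** Write a cycle as $D=D_+-D_-$. If $D_-\ne0$, then $\chi(-D_-)>0$ because $K$ is nef, so $\chi(D)>\chi(D_+)$. Thus $\chi(Z)$ is the minimum of $\chi$ over all cycles, and the set
$$\mathcal M=\{D:\chi(D)=\chi(Z)\}$$
consists of positive cycles. It is stable under $D\mapsto Z_K-D$. By (2.1),
$$\chi(D\wedge D')+\chi(D\vee D')=\chi(D)+\chi(D')-(D-D')_+(D'-D)_+ .$$
So if $D,D'\in\mathcal M$, then $D\wedge D'$ and $D\vee D'$ lie in $\mathcal M$, and the supports of $(D-D')_+$ and $(D'-D)_+$ do not meet.

**3.2. The cycle $F$.** If $D>0$ is supported on $Z^\perp$, then $\chi(D)=\chi(Z+D)-\chi(Z)\ge0$. So the connected components of $Z^\perp$ are rational or elliptic.

Consider the cycles $G\ge0$ on $Z^\perp$ with $(K+G)A_i\ge0$ for all $A_i\subset|G|$. Such a cycle has $\chi(G)\le0$. Hence $\chi(G)=0$ and $K+G$ is orthogonal to $|G|$. These cycles form a finite set, which is stable under $\vee$ by (2.2). Let $F$ be the largest one.

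Each connected component of $F$ has $\chi=0$, so it contains a minimally elliptic cycle. Conversely, every minimally elliptic cycle on $Z^\perp$ is at most $F$. Therefore $|F|$ has exactly one connected component $B_0$ in each elliptic component $B$ of $Z^\perp$, and no others. This $B_0$ is the curve of the introduction, and the part of $F$ on it is its canonical cycle $C'_0$.

**3.3. Lemma.** *Let $U$ be a small strongly pseudoconvex neighbourhood of $Z^\perp$, and let $\mathcal F\in Pic^0(U)$. Then $H^0(U,\mathcal F)\to H^0(F,\mathcal F)$ is onto. Moreover $H^1(U,\mathcal F)=H^1(D,\mathcal F)=H^1(F,\mathcal F)$ for every cycle $D\ge F$ on $Z^\perp$.*

*Proof.* It suffices to show that $H^1(U,\mathcal F(-F))=0$. By the theorem on formal functions, it is enough that $H^1(G,\mathcal F(-F))=0$ for all $G>0$ on $Z^\perp$. By the maximality of $F$, some $A_i\subset|F+G|$ has $(K+F+G)A_i<0$. By (2.2) it lies in $|G|$. Duality gives $H^1(A_i,\mathcal F(-F-G+A_i))=0$. So we may replace $G$ by $G-A_i$ and use induction. $\Box$

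**3.4. The case $k=3$.** Let $p_a=2$. The cycle $Z_K-Z\in\mathcal M$ is positive, and $Z(Z_K-Z)=2\chi(Z)=-2$. Suppose that $ZA_0<0$ and $m_0(Z_K-Z)>m_0(Z)$. Then necessarily
$$ZA_0=-1,\qquad m_0(Z)=1,\qquad m_0(Z_K)=3,$$
and $Y=Z_K-Z-2A_0\ge0$ is supported on $Z^\perp$. In particular $A_0$ is unique.

From now on, either $k=2$, or $p_a=2$ and $k=3$. In both cases $m_i(Z_K)\le k\,m_i(Z)$ whenever $ZA_i<0$.

**3.5. Proposition.** *Put $W=Z_K-Z-F$.*

*(a) $W\in\mathcal M$ and $W\le(k-1)Z$.*

*(b) $Z_K=kZ+F$ near $|F|$.*

*(c) If $k=3$, then $Q=(W-Z)_+$ lies in $\mathcal M$, the cycle $Q-A_0$ is supported on $Z^\perp$, and $Z_K-2Z=F+Q$ near $A_0$.*

*Proof.* Let $\mathcal M_F$ be the set of cycles in $\mathcal M$ orthogonal to $|F|$. It contains $Z$. If $D\in\mathcal M_F$, then $D+F\in\mathcal M$. Since $Z_K-F$ is orthogonal to $|F|$, it follows that $D^*=Z_K-F-D\in\mathcal M_F$. In particular $W=Z^*\in\mathcal M_F$.

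The cycle $G=(Z_K-kZ)_+$ is supported on $Z^\perp$. For $A_i\subset|G|$, (2.2) gives $GA_i\ge(Z_K-kZ)A_i=-KA_i$. Hence $G\le F$, that is, $Z_K\le kZ+F$. This proves (a) and one inequality in (b).

We claim that every $D\in\mathcal M_F$ satisfies
$$D\wedge Z\in\mathcal M_F,\qquad D\ge Z\ \text{ near }|F|.$$
By (2.2), $D\vee Z$ has non-negative degree on each component of $|F|$. It lies in $\mathcal M$, so the inequality $\chi((D\vee Z)+F)\ge\chi(Z)$ gives $(D\vee Z)F\le0$. Thus $D\vee Z$ is orthogonal to $|F|$, and so is $D\wedge Z=D+Z-D\vee Z$. Now 2.6(b) gives $D\wedge Z=Z$ near $|F|$, proving the claim.

For $k=2$, the claim applied to $W$ completes (b).

Let $k=3$, and put $P=W\wedge Z\in\mathcal M_F$. By 3.4, $P-A_0$ is supported on $Z^\perp$. So $ZP=-1$ and $\chi(Z+P)=-1$. Hence $Z+P\in\mathcal M_F$, and
$$Q=W-P=(Z+P)^*\in\mathcal M_F .$$
The claim applied to $P$ and $Q$ shows that $Z_K-F=Z+P+Q\ge3Z$ near $|F|$. This completes (b).

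Finally, $Q-A_0$ is supported on $Z^\perp$ by 3.4, and $Z_K-2Z=F+Q-(Z-W)_+$. By 3.1, the support of $(Z-W)_+$ does not meet $|Q|$, which contains $A_0$. $\Box$

## 4. Reduction to the elliptic components.

From now on $(X,p)$ is Gorenstein and $H^1(A,\mathbf Z)=0$. Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{X,p}$, and put $\mathcal L=\mathcal O_M(-Z)$. If $k=3$, put
$$V_n=H^0(\mathcal O(-nA_0))/H^0(\mathcal O(-(n+1)A_0)).$$

**4.1. Proposition.** *(a) If $k=2$, then $p_g=p_a+1+h^1(F,\mathcal L)$.*

*(b) If $k=3$, then*
$$p_g=3+\dim V_1+h^1(F,\mathcal L),\qquad \dim V_2=2+h^1(F,\mathcal L)-h^1(\mathcal O_F).$$

*Proof.* We have $H^0(\mathcal O_Z)=\mathbf C$ and $h^1(\mathcal O_Z)=p_a$. Let $D\ge F$ be supported on $Z^\perp$. The sequence $0\to\mathcal L|_D\to\mathcal O_{Z+D}\to\mathcal O_Z\to0$ and 3.3 give
$$h^1(\mathcal O_{Z+D})=p_a+h^1(F,\mathcal L).$$

If $k=2$, then $0<W\le Z$, so $H^0(\mathcal O(-W))=\mathfrak m$. Since $Z_K-W=Z+F$, formula (2.3) gives (a).

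If $k=3$, then $Z_K=Z+Y+2A_0$, and $Y\ge F$ because $W>0$. By (2.3), the ideal $H^0(\mathcal O(-2A_0))$ has colength $p_g-2-h^1(F,\mathcal L)$. The ideal $H^0(\mathcal O(-3A_0))=H^0(\mathcal O(-Z-2A_0))$ has colength $p_g-h^1(\mathcal O_Y)=p_g-h^1(\mathcal O_F)$. These colengths are $1+\dim V_1$ and $1+\dim V_1+\dim V_2$. $\Box$

Fix an elliptic component $B$ of $Z^\perp$. Put $r=r_B=\ell_B-h^1(\mathcal O_{C'_0})$ and $\mathcal N=\mathcal O_M(-Z_0)$. The bundle $\mathcal N$ has degree zero on each component of $B_1$. The Gorenstein property gives $\omega_{C'_j}=\mathcal O_{C'_j}(C'_j-Z_K)$. Hence, by 3.5(b) and (2.7),
$$\omega_{C'_j}\cong\mathcal L^k\otimes\mathcal N^j|_{C'_j}\qquad(0\le j\le m). \tag{4.2}$$

**4.3. Proposition.** *(a) One has $0\le r\le m$ and $h^1(\mathcal O_{C'_j})=\ell_B-\max(j,r)$. The bundle $\omega_{C'_j}$ is trivial for $j\ge r$, and $\mathcal L|_{C'_j}$, $\mathcal N|_{C'_j}$ are trivial for $j>r$.*

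*(b) $h^1(C'_0,\mathcal L)$ equals $\ell_B-r$ if $k$ divides $r$, and $\ell_B-r-1$ otherwise.*

*(c) If $1\le j\le m$ and $Z=\zeta Z_0$ near $B_j$ with $\zeta\in\mathbf Q$, then $r<j$.*

*(d) If $r=0$, then $\mathcal L|_{C'_0}$ is trivial. If $r=1$, then $\mathcal L|_{C'_1}$ is not trivial, and every section of $\mathcal L|_{C'_0}$ vanishes on $Z_0+Z_1$.*

*Proof.* For $\mathcal F\in Pic^0(C'_j)$, (2.7) gives an exact sequence
$$0\to\mathcal F\otimes\mathcal N|_{C'_{j+1}}\to\mathcal F\to\mathcal F|_{Z_j}\to0 .$$
By 2.4, a section of $\mathcal F$ with non-zero restriction to $Z_j$ vanishes nowhere. So the restriction map on sections has rank one if $\mathcal F$ is trivial, and rank zero otherwise. Since $\chi(\mathcal F)=0$, induction gives
$$h^1(\mathcal F)=h^0(\mathcal F)=\#\{\,i:\ j\le i\le m,\ \ \mathcal F\otimes\mathcal N^{i-j}|_{C'_i}\text{ is trivial}\,\}. \tag{4.4}$$

Let $s\in[0,m]$ be minimal such that $\mathcal N|_{C'_{s+1}}$ is trivial. The groups $Pic^0$ are torsion free, so (4.4) gives $h^1(\mathcal O_{C'_j})=\ell_B-\max(j,s)$. Thus $s=r$.

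For $r\le j\le m$ we get $h^0(\omega_{C'_j})>h^0(\omega_{C'_{j+1}})$. The exact sequence for $\mathcal F=\omega_{C'_j}$ then shows that $\omega_{C'_j}$ is trivial. Together with (4.2), this proves (a).

For $i\le r$, the restriction $Pic^0(C'_i)\to Pic^0(C'_r)$ is a surjection of vector spaces of equal dimension, hence an isomorphism. In additive notation, (4.2) says
$$k[\mathcal L]+r[\mathcal N]=0\quad\text{on }C'_r,\qquad\text{where }[\mathcal N]\ne0\text{ if }r\ge1. \tag{4.5}$$
Therefore $\mathcal L\otimes\mathcal N^i|_{C'_i}$ is trivial exactly when $i>r$ or $ki=r$. By (4.4) this proves (b). The cases $i=0,1$, with the exact sequences above and (4.5), give (d).

In (c) we have $\zeta>0$. If $r\ge j$, then $[\mathcal L]=\zeta[\mathcal N]$ in $Pic^0(C'_r)$, which contradicts (4.5). $\Box$

**4.6. Proof of Theorem A.** For $k=2$, the number in 4.3(b) is $\ell_B-2\lceil r_B/2\rceil$. Insert it in 4.1(a). If the graph is regular, then every $r_B$ vanishes, by 4.3(a) when $m=0$ and by 4.3(c) when $m\ge1$. $\Box$

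## 5. The correction term.

When $k=3$ we must still compute $\dim V_1$. We identify $V_1$ with the space of sections of a theta characteristic. Let $\rho:M\to X'$ be the contraction of $Z^\perp$ [G], and put $A'=\rho(A_0)$. The map $A_0\to A'$ is bijective, so $A'$ is rational and unibranch at every point.

**5.1. Proposition.** *Assume that $k=3$ and that all $r_B$ vanish. Then $c_q=2\delta(A',\rho(q))$ for every $q\in A_0$, and $\dim V_1=\varepsilon$.*

*Proof.* By 4.3(d) and 3.3, $\mathcal L$ is trivial on a neighbourhood of $Z^\perp$. So $Z'=\rho_*Z$ is a Cartier divisor with $\rho^*Z'=Z$, and $\theta=\mathcal O_{A'}(-Z')$ is a line bundle of degree one.

Consider the divisorial sheaves $\mathcal I_n=\mathcal O_{X'}(-Z'-nA')$ for $n=0,1,2$. The global sections of $\mathcal I_n$ are the functions of order at least $n+1$ along $A_0$. By 3.4, $\mathcal I_2\cong\omega_{X'}$. Adjunction gives
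$$\mathcal I_1/\mathcal I_2=\omega_{A'},\qquad \mathcal I_0/\mathcal I_2=\omega_{2A'},\qquad\text{while}\quad \mathcal I_0/\mathcal I_1=\theta .$$

We have $H^1(\rho_*\omega_M)\subset H^1(\omega_M)=0$, and $\omega_{X'}/\rho_*\omega_M$ has finite support. Hence $H^1(\mathcal I_2)=0$ and $V_2=H^0(\omega_{A'})$.

It also follows that $H^1(\mathcal I_1)\to H^1(\mathcal I_0)$ is the map $H^1(\omega_{A'})\to H^1(\omega_{2A'})$. This map is dual to the surjection $H^0(\mathcal O_{2A'})\to H^0(\mathcal O_{A'})=\mathbf C$, so it is injective. Hence $V_1=H^0(\theta)$.

By 4.1(b), $\dim V_2=2$, so $A'$ has arithmetic genus two. The inclusion $\mathcal O(-2Z')\subset\mathcal I_1$ induces an injection $\theta^2\to\omega_{A'}$. Both sheaves have Euler characteristic one, so $\theta^2\cong\omega_{A'}$. In particular $A'$ is Gorenstein.

Let $\omega$ be a two-form on $M$ with divisor $-Z_K$, and let $u$ be a local equation of $Z'$ at $\rho(q)$. We have just shown that the residue of $u^2\omega$ generates $\omega_{A'}$ at $\rho(q)$. On the normalization, such a generator has a pole of order $2\delta(A',\rho(q))$. On the other hand, $u^2\omega$ has divisor $-A_0-(Z_K-2Z-A_0)$ near $q$, so the order of the pole is $c_q$. This proves the first assertion.

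A line bundle of degree one on $A'$ has $h^0\le 1$, with equality if and only if it is $\mathcal O(w)$ for a smooth point $w$. The group $Pic^0(A')$ is torsion free. So $h^0(\theta)=1$ if and only if $2w$ is canonical for some smooth point $w$.

The canonical system of the integral Gorenstein curve $A'$ has no base points. Composed with the normalization, it gives a double cover $\mathbf P^1\to A'\to\mathbf P^1$. This cover has exactly two ramification points, and it ramifies at every singular point of $A'$. Thus $w$ exists if and only if $A'$ has only one singular point. As the $\delta$-invariants add up to two, this happens if and only if some $c_q$ equals $4$. $\Box$

**5.2. Proof of Theorem B(a).** For $k=2$ this is Theorem A. For $k=3$, all $r_B$ vanish as in 4.6, so $h^1(F,\mathcal L)=\ell$. Now use 4.1(b) and 5.1. $\Box$

## 6. The non-regular graphs.

In this section and the next, $p_a=2$ and the graph is not regular. Fix a component $B$ which violates regularity, so that $m\geq1$. Put $C=C'_1$.

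**6.1. The minimal cycle.** Let $D_0\le Z$ be the smallest element of $\mathcal M$. Every cycle $D\not\geq D_0$ has $\chi(D)\ge0$. Since $h^1(\mathcal O_{D_0})\le h^1(\mathcal O_Z)=2$, we have $h^0(\mathcal O_{D_0})=1$. For $0<G\le D_0$, (2.1) gives
$$(K+D_0)G=G(D_0-G)-2\chi(G)=1-\chi(G)+\chi(D_0-G)\ge1-\chi(G).$$
So $K+D_0$ has non-negative degree on every component of $D_0$. Its degree is at least $1$ on each minimally elliptic cycle contained in $D_0$, and it is $2$ on $D_0$. Therefore *$D_0$ contains no sum of three minimally elliptic cycles*, equal or not.

**6.2. Lemma.** *(a) $Z\ge Z_0+Z_1$ and $D_0\ge C'_{m-1}\ge2E$.*

*(b) $B$ is the only elliptic component of $Z^\perp$, and $r\le1$.*

*(c) The curves $A_i$ adjacent to $B_1$ are smooth and pairwise disjoint, and $A_iC=1$.*

*Proof.* (a) The cycle $Z-Z_0\geq 0$ is orthogonal to $B_1$ and is not zero near $B_1$. By 2.5, $Z\ge Z_0+Z_1\ge C'_{m-1}$. Then 2.6(a), with $W=D_0$, gives $C'_{m-1}\le D_0$.

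(b) If $E'$ were the minimally elliptic cycle of another component, 2.6(a) would give $E'\le D_0$. Then $2E+E'\le D_0$, contrary to 6.1.

If $m=1$, then $r\le1$ by 4.3(a). Let $m\ge2$. By 2.6(a), the inequality $Z\ge Z_0+Z_1+Z_2$ would give $D_0\ge C'_{m-2}\ge3E$, which is impossible. So 2.5 and (2.7) show that
$$Z=Z_0+Z_1=2Z_0=2Z_1\ \text{ near }B_2 .$$
Now 4.3(c) gives $r\le1$.

(c) Let $A_i\ne A_j$ be adjacent to $B_1$. Along the components of $E$ we have $Z_1\le Z_0=Z_{m-1}<C'_{m-1}\le D_0$. So neither $Z_1+A_i$ nor $Z_1+A_i+A_j$ contains $D_0$, and both have $\chi\ge0$. The first inequality gives $\chi(A_i)=Z_1A_i=1$. The second then gives $A_iA_j=0$. If $m\ge2$, then $A_i$ does not meet $B_2$, since $Z=2Z_1$ near $B_2$ and $m_i(Z)>0=m_i(Z_1)$. Hence $A_iC=1$. $\Box$

**6.3. Proposition.** *If $k=3$, then $r=1$ and $V_1=0$.*

*Proof.* We have $D_0\le Q$, and $D_0$ is not supported on $Z^\perp$. So by 3.5(c), $D_0-A_0$ is a positive cycle on $Z^\perp$. Since $D_0\ge2E$, 6.1 gives $(K+D_0)A_0=0$. As $D_0$ is connected, it follows that $A_0$ is smooth and $A_0(D_0-A_0)=2$. Let $G$ be the part of $D_0$ on $B$. It meets $A_0$ in a single point $q$, and $1\le GA_0\le2$.

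Suppose that $r=0$. By 3.5(c), $Z_K-2Z\ge D_0$ near $A_0$, so $c_q>0$. By 5.1, $A'$ is singular at $\rho(q)$.

By 4.3(a), the sheaf $\mathcal N|_C\subset\mathcal O_{C'_0}$ has a generating section. By 3.3 it lifts to a holomorphic function $g$ on a neighbourhood of $B$. Along the components of $B_1$, the orders of $g$ are the multiplicities of $Z_0$. So $g$ vanishes on $B$, but is non-zero on the cycle $C'_{m-1}\le G$.

The function $g$ descends to $X'$, and $\rho(q)$ is a singular unibranch point of $A'$. Hence $g|_{A_0}$ vanishes to order at least two at $q$. Since $GA_0\le2$, the function $g$ on $G$ and the function $0$ on $D_0-G$ glue. They give a non-constant section of $\mathcal O_{D_0}$, contrary to 6.1. Thus $r=1$.

Now let $0\neq f\in\mathfrak m$, and let $S$ be the exceptional part of its divisor. By 4.3(d), $S\ge Z+Z_0+Z_1$. So $D=(S-Z)\wedge D_0$ contains $2E$. Suppose that $D\ne D_0$. Then 6.1 gives
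$$D(D_0-D)=(K+D_0)D+2\chi(D)\ge2 .$$
But for $A_i\subset|D_0-D|$, (2.2) gives $DA_i\le(S-Z)A_i\le-ZA_i$. Hence $D(D_0-D)\le-ZD_0=1$, a contradiction. So $S\ge Z+D_0$, and $f$ has order at least two along $A_0$. $\Box$

Combining 4.1, 4.3, 6.2 and 6.3, we obtain the following alternative:
$$\begin{cases} r=0,\ \ k=2,\ \ p_g=\ell+3 &\text{if }\mathcal L|_C\text{ is trivial},\\ r=1,\ \ p_g=\ell+1 &\text{otherwise.}\end{cases} \tag{6.4}$$

It remains to study $\mathcal L|_C$. Since $r\le1$, 4.3(a) shows that $\omega_C$ is trivial and that
$$\Lambda=\ker\big(Pic^0(C)\to Pic^0(C'_2)\big)$$
is a one-dimensional vector space containing $[\mathcal L|_C]$. By (4.2), $[\mathcal N]=-k[\mathcal L]$ on $C$.

**6.5. Lemma.** *Let $H$ be a component of multiplicity one in $C$, and let $H^\circ\subset H$ be the set of points where $C$ is smooth. For $q\in H^\circ$, the map $H^\circ\to\Lambda$, $q'\mapsto[\mathcal O_C(q'-q)]$, is bijective.*

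*Proof.* The curve $H$ is not a component of $C'_2$, so the map takes values in $\Lambda$. It is holomorphic.

Suppose that $\mathcal O_C(q'-q'')$ is trivial with $q'\ne q''$. Then $h^0(\mathcal O_C(q'))=h^0(\mathcal O_C)+1$. By Riemann–Roch and duality, every section of $\omega_C$ vanishes at $q'$. This is absurd, since $\omega_C$ is trivial. So the map is injective.

An injective entire function is surjective, so it suffices to show that $H^\circ\cong\mathbf C$. If $C=H$, then $H$ is a cuspidal curve and this is clear. Otherwise, $(K+C)H=0$ shows that $H\cong\mathbf P^1$ and $H(C-H)=2$. For a connected component $G$ of $C-H$, the equality $(K+C)G=0$ gives $GH=2\chi(G)$, which is even. So $C-H$ is connected, and it meets $H$ in one point. $\Box$

By 6.2(c), each curve $A_i$ adjacent to $B_1$ meets $C$ transversally in one point $q_i\in H_i^\circ$, where $H_i$ is a component as in 6.5. The points $q_i$ are distinct.

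**6.6. Proof of Theorem B(b).** Suppose that $Z=\zeta Z_0+\nu(A_i-A_j)$ near $B_1$. Then $\zeta>0$. Also $A_i-A_j$ is orthogonal to $B_1$, so $H_i=H_j$. In $\Lambda$ we get
$$(1+k\zeta)[\mathcal L]=[\mathcal L]-\zeta[\mathcal N]=-\nu\,[\mathcal O_C(q_i-q_j)] .$$
The right side is non-zero by 6.5. Now (6.4) gives $p_g=\ell+1$. $\Box$

## 7. Varying the analytic structure.

We now move the points $q_i$ while keeping the singularity Gorenstein. The following local lemma is an instance of Moser's method [Mo].

**7.1. Lemma.** *Let $\omega=w(x,y)\,x^{-a}y^{-b}dx\wedge dy$, where $w$ is a holomorphic unit, $a\ge2$ and $b\ge1$. Assume that the residue of $\omega$, that is, the coefficient of $x^{-1}y^{-1}dx\wedge dy$, is zero. Then a change of coordinates preserving both axes transforms $\omega$ into $\omega_0=x^{-a}y^{-b}dx\wedge dy$.*

*Proof.* Rescaling $x$, we may assume that $w(0)=1$. Each monomial of $\omega-\omega_0$ can be integrated with respect to $x$ or to $y$. This gives
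$$\omega-\omega_0=d\beta,\qquad \beta=x^{-a}y^{-b}(x\varphi\,dy-y\psi\,dx),$$
with $\varphi,\psi$ holomorphic. Put $\omega_s=\omega_0+s\,d\beta$ for $0\le s\le1$, and
$$\xi_s=-\frac{x\varphi\,\partial_x+y\psi\,\partial_y}{1+s(w-1)} .$$
This vector field is holomorphic near the origin and tangent to both axes, and $\iota_{\xi_s}\omega_s=-\beta$. Its flow $\Phi_s$ fixes the origin and satisfies $\Phi_s^*\omega_s=\omega_0$. $\Box$

Index the curves adjacent to $B_1$ by $i=1,\dots,n$. Put $u_i=m_i(Z)$ and $z_i=m_i(Z_0)$. By 3.5(b), $m_i(Z_K)$ equals $\kappa_i=ku_i+z_i$.

**7.2. Proposition.** *Let $q'_i\in H_i^\circ$ be distinct points, and put $t_i=[\mathcal O_C(q'_i-q_i)]\in\Lambda$. Assume that $\sum\kappa_it_i=0$. Then there is a Gorenstein singularity with the same link as $(X,p)$, whose minimal resolution contains the same neighbourhood of $B_1$, and in which $A_i$ meets $B_1$ at $q'_i$.*

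*Proof.* Let $U$ be a small strongly pseudoconvex neighbourhood of $B_1$, and put $\Gamma_i=A_i\cap U$. Choose disjoint discs $\Gamma'_i$ transversal to $H_i$ at $q'_i$, and shrink $U$ so that they are closed in $U$.

Since $C$ is the canonical cycle of $B_1$, we have $Pic^0(U)=Pic^0(C)$. So $\sum\kappa_i(\Gamma_i-\Gamma'_i)$ is the divisor of a meromorphic function $h$ on $U$. Let $\omega$ be a two-form on $M$ with divisor $-Z_K$. The form $\omega'=h\omega$ on $U$ has the same poles as $\omega$ along $B_1$, a pole of order $\kappa_i$ along $\Gamma'_i$, and no other zeros or poles.

The residue at a crossing is, up to a constant factor, the integral over a small torus around it. The link of $(X,p)$ is a rational homology sphere, so $\omega$ has residue zero at every $q_i$.

Let $\gamma_i$ be the residue of $\omega'$ at $q'_i$. The corresponding tori together bound the complement, in the link of $M/B_1$, of tubes around the knots cut out by the $\Gamma'_i$. Hence $\sum\gamma_i=0$. So on the reduced connected curve $B_1$ there is a section of $\omega_{B_1}(\sum q'_i)$ with residues $\gamma_i$. Since $H^1(U,\mathcal O(K+\sum\Gamma'_i))=0$, it is the Poincaré residue of a form
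$$\eta\in H^0\big(U,\mathcal O(K+B_1+\textstyle\sum\Gamma'_i)\big).$$
The form $\omega'$ has poles of order at least two along $B_1$. Thus $\eta/\omega'$ is holomorphic and vanishes on $B_1$. After shrinking $U$, the form $\omega''=\omega'-\eta$ has the same divisor as $\omega'$, and its residues vanish.

By 7.1, there are isomorphisms of germs $(M,q_i)\to(U,q'_i)$ which carry $H_i,A_i,\omega$ to $H_i,\Gamma'_i,\omega''$.

The closure of $A\setminus B_1$ has $n$ connected components $T_i\supset A_i$, and $T_i\cap B_1=\{q_i\}$. Plumb a thin neighbourhood of each $T_i$ in $M$ to a thin neighbourhood of $B_1$ in $U$ by these isomorphisms. We obtain a smooth surface containing a configuration of curves with the same singularities and intersection matrix as $A$. The forms $\omega$ and $\omega''$ glue to a two-form without zeros or poles off this configuration. Its contraction [G] is the required singularity. $\Box$

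**7.3. Proof of Theorem B(c).** Assume that the graph is jumping. By (6.4), $p_g\in\{\ell+1,\ell+3\}$. We must realize both values.

The intersection form on $B_1$ is non-degenerate. So a rational cycle which is orthogonal to $B_1$ and has multiplicity zero on the adjacent curves is zero near $B_1$. This has two consequences for the vectors $u=(u_i)$ and $z=(z_i)$ in $\mathbf Q^n$.

* They are linearly independent, because the graph is not regular.
* If $i\ne j$ and $H_i=H_j$, then the difference $e_i-e_j$ of coordinate vectors is not in their span. Otherwise $\alpha Z+\beta Z_0=A_i-A_j$ near $B_1$, with $\alpha\ne0$, and the graph would be deficient.

Fix any $\lambda\in\Lambda$. By the first point, the equations
$$\sum\kappa_it_i=0,\qquad\sum u_it_i=\lambda$$
define a non-empty affine subspace of $\Lambda^n$. By 6.5, each of its points determines points $q'_i\in H_i^\circ$. A coincidence $q'_i=q'_j$ requires $H_i=H_j$ and prescribes the value of $t_i-t_j$. By the second point, $t_i-t_j$ is not constant on the subspace. So for a general solution the $q'_i$ are distinct.

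Apply 7.2. In the new singularity, the class of $\mathcal O_C(-Z)$ is $[\mathcal L|_C]-\lambda$. It can thus be made zero or non-zero, and by (6.4) both values of $p_g$ occur. $\Box$

In particular, every jumping graph has $k=2$.

**7.4. Proof of Theorem C.** The minimal resolution of $x^2+y^7+z^{11}=0$ consists of a string $A_1,\dots,A_{11}$ and a curve $A_{12}$ meeting $A_7$. All the curves are smooth and rational, $A_9^2=-3$, and the others have self-intersection $-2$. The relevant cycles are:

| | $A_1$ | $A_2$ | $A_3$ | $A_4$ | $A_5$ | $A_6$ | $A_7$ | $A_8$ | $A_9$ | $A_{10}$ | $A_{11}$ | $A_{12}$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $Z$ | 2 | 4 | 6 | 8 | 10 | 12 | 14 | 9 | 4 | 3 | 2 | 7 |
| $Z_K$ | 6 | 12 | 18 | 24 | 30 | 36 | 42 | 27 | 12 | 8 | 4 | 21 |
| $Z_0$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 5 | 2 | 1 | 0 | 4 |
| $Z_1$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 4 | 2 | 1 | 0 | 3 |

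Here $\chi(Z)=-1$, and $\chi(D)\ge Z_K^2/8=-3/2$ for every cycle $D$. So $p_a=2$. The curve $Z^\perp=B_0$ is obtained by deleting $A_{11}$. Its canonical cycle is $Z_0+Z_1$, so $\ell=2$.

The curves adjacent to $B_1$ are $A_1$ and $A_{11}$. Their multiplicities are $(2,2)$ in $Z$ and $(2,0)$ in $Z_0$, so the graph is not regular. They meet different components of $B_1$, so it is not deficient. By Theorem B(c), the link carries a Gorenstein singularity with $p_g=3$. The hypersurface itself has $p_g=5$, the number of pairs of positive integers $(i,j)$ with $i/7+j/11<1/2$.

Consider the singularity with $p_g=3$. By (6.4) it has $r=1$. By 4.3(d), its maximal ideal cycle $S$ satisfies $S\ge Z+Z_0+Z_1$. Starting from this cycle, Laufer's algorithm adds $A_{11}$ and $A_{10}$, and stops at $2Z-A_{11}$. So $S\ge2Z-A_{11}$. By Wagreich's inequality [W], the multiplicity is at least
$$-S^2\ge-(2Z-A_{11})^2=6 .$$
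Finally, a hypersurface singularity of multiplicity $d$ has $p_g\ge\binom d3$. So the embedding dimension is at least $4$. $\Box$
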